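# Angular limits force regular variation: sharp criteria for time series in star-shaped metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segers, Zhao and Meinguet proved that a time series in a star-shaped metric space is regularly varying in sequence space whenever its finite stretches are. For stationary series they reduced this to two conditions: the modulus has a regularly varying tail, and the self-normalised series has a two-sided or forward limit.

We obtain regular variation in sequence space from finite-dimensional angular limits, under non-degeneracy conditions on those limits and with no regular variation assumed. For stationary series we determine, for every spectral tail process, whether the assumption on the modulus can be deleted. With two-sided limits it can be deleted exactly when the spectral process is non-lattice. With forward limits it can be deleted exactly when a Liouville property holds.

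## 1. Setting and previous results

A *star-shaped metric space* is a complete separable metric space $(S,d)$ with an origin $0$ and a continuous multiplication $[0,\infty)\times S\to S$. The multiplication satisfies $1x=x$ and $a(bx)=(ab)x$, and $a\mapsto d(ax,0)$ is strictly increasing for $x\ne0$. It follows that $0x=a0=0$.

A *modulus* is a continuous $\rho:S\to[0,\infty)$ with $\rho(ax)=a\rho(x)$ such that the sets $\{\rho<r\}$ form a neighbourhood base at $0$. For countable $T$, the space $S^T$ carries the product topology and coordinatewise multiplication.

Write $V\in\mathrm{RV}_{-\alpha}$ if $V(ru)/V(u)\to r^{-\alpha}$ as $u\to\infty$ for all $r>0$. A random element $X$ of $S^T$ is *regularly varying* with index $\alpha>0$ if there are $V\in\mathrm{RV}_{-\alpha}$ and a nonzero measure $\mu$ on $S^T\setminus\{0\}$, finite outside each neighbourhood of $0$, such that
$$\mathbb E F(X/u)/V(u)\to\int F\,d\mu \tag{1}$$
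for all bounded continuous $F$ vanishing near $0$. The measure $\mu$ is then homogeneous of order $-\alpha$.

Suppose $S$ has a modulus and $X=(X_t)_{t\in\mathbb Z}$ is stationary, with $R_t=\rho(X_t)$ unbounded. We say that $X$ has *angular limit* $\Theta$ if
$$\mathcal L\big((X_t/R_0)_{t\in\mathbb Z}\mid R_0>u\big)\to\mathcal L(\Theta),\qquad u\to\infty,$$
in finite-dimensional distributions. A *forward angular limit* $\Theta_+=(\Theta_t)_{t\ge0}$ is defined in the same way using only $t\ge0$.

Segers, Zhao and Meinguet [SZM], extending [BS] and [SO], proved the following.

**(K1)** [SZM, Theorem 4.1]. If all stretches $(X_{-m},\dots,X_m)$ of a possibly nonstationary series are regularly varying with the same $V$, then $X$ is regularly varying in $S^{\mathbb Z}$ with that $V$. (The converse part of their theorem follows from the mapping theorem.)

**(K2)** [SZM, Theorems 5.1 and 6.1]. For stationary $X$ the following are equivalent:

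- $X$ is regularly varying with index $\alpha$;
- $\mathbb P(R_0>\cdot)\in\mathrm{RV}_{-\alpha}$ and $X$ has an angular limit;
- $\mathbb P(R_0>\cdot)\in\mathrm{RV}_{-\alpha}$ and $X$ has a forward angular limit.

The angular limit $\Theta$ is then called a *spectral tail process* of index $\alpha$. Its law is determined by $\alpha$ and the law of $\Theta_+$. For $t\ge1$ and Borel $f\ge0$ it satisfies the time-change formula
$$\mathbb E[f(\Theta);\Theta_{-t}\ne0]=\mathbb E\big[f\big((\Theta_{t+s}/\rho(\Theta_t))_{s\in\mathbb Z}\big)\rho(\Theta_t)^\alpha;\Theta_t\neq0\big].\tag{2}$$

**(K3)** [SZM, Proposition 3.1]. A random element $X$ of $S$ is regularly varying with index $\alpha$ if and only if $\mathbb P(\rho(X)>\cdot)\in\mathrm{RV}_{-\alpha}$ and $\mathcal L(X/\rho(X)\mid\rho(X)>u)$ converges weakly.

Later work extends these characterisations to:

- nonstationary series and several conditioning variables [DHS, Se];
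- random fields [BP];
- countable families of homogeneous functionals [BHS];
- topological spaces [BMM];
- several radial scales [Ha].

It is also known that the time-change formula characterises spectral tail processes [DHS, Ja].

To my knowledge, all these characterisations keep a radial hypothesis. They assume a regularly varying tail, or convergence of $X/u$, which includes it. (Remark 1.2 in the arXiv version of [Ja] quotes [BS] with this hypothesis left implicit.) The hypothesis cannot always be dropped, since an i.i.d. Gaussian sequence has an angular limit. The Kesten–Goldie theory [Ke, Go] does derive power tails from a non-lattice condition, but it requires a random recursion with moment assumptions.

## 2. New results

### Arbitrary processes

A *gauge* is a continuous $p:S^T\to[0,\infty)$ that depends on finitely many coordinates and satisfies $p(ax)=ap(x)$. A countable family $\mathcal P=\{p_1,p_2,\dots\}$ of gauges is *defining* if the sets $\{\max_{i\le n}p_i<\varepsilon\}$ form a neighbourhood base at $0$. The use of such families follows [BHS].

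If $S$ has a modulus, the gauges $x\mapsto\rho(x_t)$ form a defining family. Section 4 shows that a defining family always exists.

Fix a defining family $\mathcal P$ and a random element $X$ of $S^T$. Our hypothesis is:

**(A)** There is a function $V:(0,\infty)\to(0,\infty)$ such that, for each $p\in\mathcal P$, the finite-dimensional marginals of
$$V(u)^{-1}\,\mathbb P\big(p(X)>u,\ X/p(X)\in\cdot\big)$$
converge weakly to finite measures as $u\to\infty$. Not all the limits are zero.

No regularity is assumed of $V$. By Kolmogorov's theorem the limits are the marginals of finite measures $\sigma_p$ on $S^T$. As $T$ is countable, the convergence holds weakly on $S^T$. The measure $\sigma_p$ is carried by $\{p=1\}$.

Let $\Gamma$ be the closed multiplicative group generated by the supports in $(0,\infty)$ of the measures $\sigma_p(q\in\cdot)$, for $p,q\in\mathcal P$. Either $\Gamma=(0,\infty)$, or $\Gamma\subset e^{\ell\mathbb Z}$ for some $\ell>0$.

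**Theorem 1.** *Assume (A).*

*(a) Suppose $\sigma_p(q>1)>0$ for some $p,q\in\mathcal P$. Then there is a unique $\alpha\in[0,\infty)$ such that, for all $p,q\in\mathcal P$ and Borel $f\ge0$,*
$$\int_{\{p>0\}}f\,d\sigma_q=\int_{\{q>0\}}f\big(x/q(x)\big)\,q(x)^\alpha\,\sigma_p(dx).\tag{3}$$
*If in addition $\Gamma=(0,\infty)$, then $V\in\mathrm{RV}_{-\alpha}$.*

*(b) Suppose $\Gamma=(0,\infty)$. Then $X$ is regularly varying in $S^T$ if and only if*
$$0<\sigma_p(q>1)<\sigma_q(0<p<1)\quad\text{for some }p,q\in\mathcal P.\tag{H}$$
*In that case the index is $\alpha$, and (1) holds with the given $V$.*

Theorem 1 needs neither stationarity nor a modulus, and it contains (K1), as shown in Section 4. Part (a) also gives the time-change formula without assuming regular variation, even in the lattice case.

### Stationary series

Let $S$ have a modulus. For $\Theta=(\Theta_t)_{t\in\mathbb Z}$, let $\Gamma(\Theta)$ be the closed multiplicative group generated by the supports in $(0,\infty)$ of the variables $\rho(\Theta_t)$.

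Call a spectral tail process $\Theta$ *rigid* if every stationary series with angular limit $\Theta$ is regularly varying. Call it *forward rigid* if every stationary series with forward angular limit $\Theta_+$ is regularly varying. These properties say that the hypothesis on $\mathbb P(R_0>\cdot)$ can be deleted from the second and third statements of (K2), respectively.

**Theorem 2.** *(a) Let $X$ be stationary with angular limit $\Theta$, and let $\Gamma(\Theta)=(0,\infty)$. Then $X$ is regularly varying if and only if, for some $t\in\mathbb Z$,*
$$0<\mathbb P(\rho(\Theta_t)>1)<\mathbb P(0<\rho(\Theta_{-t})<1).$$
*Its index is then the unique solution $\alpha$ of*
$$\mathbb E[\rho(\Theta_t)^\alpha;\rho(\Theta_t)>1]=\mathbb P(0<\rho(\Theta_{-t})<1).$$

*(b) A spectral tail process $\Theta$ is rigid if and only if $\Gamma(\Theta)=(0,\infty)$.*

For the forward problem, let $W=\rho(\Theta_{-t})$, where $t\ge1$ is minimal with $\Theta_{-t}\ne0$. Put $W=0$ if there is no such $t$, and let $Y=\log W$. Call a Borel function $h:\mathbb R\to[0,\infty)$ *excessive* if, for every $x\in\mathbb R$,
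$$\mathbb E\big[h(x+Y)\mathbf 1\{W>0\}\mid\Theta_+\big]\le h(x)\quad\text{a.s.}$$

**Theorem 3.** *A spectral tail process $\Theta$ of index $\alpha$ is forward rigid if and only if*
$$\text{every bounded continuous excessive function is constant.}\tag{L}$$
*Under (L), every stationary series with forward angular limit $\Theta_+$ is regularly varying with index $\alpha$ and spectral tail process $\Theta$.*

Condition (L) is a Liouville property in the spirit of Choquet and Deny [CD]. It can often be checked explicitly. Call $Y$ *non-arithmetic* if it is not concentrated on any $\ell\mathbb Z$.

**Corollary 4.** *In (a) and (b), let $\Theta$ be a spectral tail process with $W>0$ a.s. and with $Y$ integrable and non-arithmetic.*

*(a) If $\mathbb E[Y\mid\Theta_+]>0$ with positive probability, then $\Theta$ is forward rigid.*

*(b) If $Y$ is bounded, then $\Theta$ is forward rigid if and only if there is no $\beta>0$ with $\mathbb E[W^\beta\mid\Theta_+]\le1$ a.s.*

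*(c) Let $G$ be a centred Gaussian sequence with stationary increments, with $G_0=0$, $\gamma(t)=\operatorname{Var}G_t$ and $\gamma(1)>0$. The Brown–Resnick spectral process $\Theta_t=e^{G_t-\gamma(t)/2}$ is forward rigid if and only if $\gamma(t)\not\equiv\gamma(1)|t|$.*

For example, let $G$ be fractional Brownian motion with Hurst index other than $1/2$. Every nonnegative stationary series with forward angular limit $(e^{G_t-\gamma(t)/2})_{t\ge0}$ then has marginal tail in $\mathrm{RV}_{-1}$. For ordinary Brownian motion this is false.

Finally, the radial hypothesis in (K3) can be replaced by a second angular limit.

**Proposition 5.** *Let $p,q$ be moduli on $S$, and let $X$ be a random element of $S$ with $p(X)$ unbounded. Suppose that $\mathcal L(X/p(X)\mid p(X)>u)$ and $\mathcal L(X/q(X)\mid q(X)>u)$ converge weakly. Let $\lambda_1,\lambda_2$ be the laws of $q/p$ under the two limits.*

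*Suppose $\lambda_1\ne\lambda_2$, the two laws have the same support, and this support lies in no set $ce^{\ell\mathbb Z}$. Then $X$ is regularly varying.*

## 3. A lemma on monotone functions

The lemma adapts the classical subadditivity arguments for Matuszewska indices [BGT, Chapter 2].

**Lemma 6.** *Let $V:(0,\infty)\to(0,\infty)$ be nonincreasing, with $\liminf_{u\to\infty} V(au)/V(u)>0$ for some $a>1$. Put*
$$\phi(y)=\limsup_{u\to\infty}\log\frac{V(e^yu)}{V(u)},$$
$$K=\{c\in\mathbb R:\ \phi(c+\varepsilon)+\phi(-c+\varepsilon)\le0\text{ for all }\varepsilon>0\}.$$
*Then $\phi$ is finite and nonincreasing, and there is $\alpha\in[0,\infty)$ with $\phi(y)\ge-\alpha y$ for all $y\in\mathbb R$. The set $K$ is a closed subgroup of $\mathbb R$. If $K=\mathbb R$, then $V\in\mathrm{RV}_{-\alpha}$.*

*Proof.* By iteration and monotonicity, each ratio $V(e^yu)/V(u)$ is eventually bounded away from $0$ and $\infty$. So $\phi$ is finite, nonincreasing and subadditive, with $\phi(0)=0$. The corresponding limit inferior is $-\phi(-y)$.

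By Fekete's lemma and monotonicity, the limits $-\alpha=\lim\phi(y)/y$ and $\beta=\lim\phi(-y)/y$ exist as $y\to+\infty$. Since $\phi(y)+\phi(-y)\ge0$, we have $0\le\alpha\le\beta\le\phi(-1)<\infty$. For $y>0$,
$$\phi(y)\ge\phi(ny)/n\to-\alpha y,\qquad \phi(-y)\ge\phi(-ny)/n\to\beta y\ge\alpha y.$$

The set $K$ is symmetric and contains $0$. By subadditivity it is closed under addition. If $c'\in K$ and $|c-c'|<\varepsilon/2$, then $\phi(\pm c+\varepsilon)\le\phi(\pm c'+\varepsilon/2)$, so $K$ is closed.

If $K=\mathbb R$, take $c=y-\varepsilon$ to get $\phi(y)\le-\phi(-y+2\varepsilon)\le-\alpha y+2\alpha\varepsilon$. Hence $\phi(y)=-\alpha y=-\phi(-y)$ for all $y$. ∎

## 4. Proofs of Theorem 1 and Proposition 5

### Proof of Theorem 1

Choose $p$ with $\sigma_p\neq0$. Replacing $V(u)$ by the asymptotically equivalent function $\mathbb P(p(X)>u)/\sigma_p(S^T)$, we may assume that $V$ is nonincreasing.

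**Step 1: comparing two gauges.** Fix $p,q\in\mathcal P$ and a bounded continuous $f\ge0$. Define finite measures on $(0,\infty)$ by
$$\lambda_1(I)=\int_{\{q\in I\}}f(x/q(x))\,\sigma_p(dx),\qquad\lambda_2(I)=\int_{\{1/p\in I\}}f\,d\sigma_q.$$
Call $I=(a,b)$, with $0<a<b<\infty$, *good* if neither endpoint is an atom of $q$ under $\sigma_p$ or of $1/p$ under $\sigma_q$. Only countably many endpoints are excluded.

Let $Z=f(X/q(X))\mathbf 1\{ap(X)<q(X)<bp(X)\}$. Then
$$\mathbb E[Z;q(X)>bu]\le\mathbb E[Z;p(X)>u]\le\mathbb E[Z;q(X)>au].$$
For good $I$, condition (A) and the continuous mapping theorem turn this into
$$V(bu)\big(\lambda_2(I)+o(1)\big)\le V(u)\big(\lambda_1(I)+o(1)\big)\le V(au)\big(\lambda_2(I)+o(1)\big).\tag{4}$$

**Step 2: proof of (a).** Take $f=1$, a pair with $\sigma_p(q>1)>0$, and a good $I$ with $a>1$ and $\lambda_1(I)>0$. The second inequality in (4) gives $\liminf V(au)/V(u)>0$, so Lemma 6 applies.

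For arbitrary $p,q,f$ and good $I$, (4) now gives
$$e^{\phi(\log b)}\lambda_2(I)\le\lambda_1(I)\le e^{-\phi(-\log a)}\lambda_2(I).\tag{5}$$
Since $\phi(y)\ge-\alpha y$, it follows that
$$a^\alpha\lambda_1(I)\le\lambda_2(I)\le b^\alpha\lambda_1(I).\tag{6}$$
Partitioning into short good intervals shows that $\lambda_2(dr)=r^\alpha\lambda_1(dr)$. Equality of total masses is (3) for bounded continuous $f$, and (3) then extends to Borel $f\ge0$.

Taking $f=\mathbf 1\{p<1\}$ in (3) gives
$$\sigma_q(0<p<1)=\int_{\{q>1\}}q^\alpha\,d\sigma_p.\tag{7}$$
This shows that $\alpha$ is unique.

Now take $f=1$ and let $e^c$ lie in the support of $\lambda_1$. Given $\varepsilon>0$, choose a good $I$ with
$$c-\varepsilon<\log a<c<\log b<c+\varepsilon.$$
Then $\lambda_1(I)>0$, so $\lambda_2(I)>0$ by (5). By (5) and monotonicity,
$$\phi(c+\varepsilon)\le\phi(\log b)\le-\phi(-\log a)\le-\phi(-c+\varepsilon).$$
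Thus $c\in K$. As $K$ is a closed group, $\log\Gamma\subset K$. If $\Gamma=(0,\infty)$, Lemma 6 gives $V\in\mathrm{RV}_{-\alpha}$.

**Step 3: (H) is sufficient in (b).** By (a), (7) and (H), we have $V\in\mathrm{RV}_{-\alpha}$ with $\alpha>0$. We assemble the limit measure by a first-exceedance decomposition, as in [BS, SZM].

Let $r>0$ and let $B$ be a $\sigma_p$-continuity set. Condition (A) at level $ru$ gives
$$V(u)^{-1}\mathbb P\big(p(X)/u>r,\ X/p(X)\in B\big)\to r^{-\alpha}\sigma_p(B).$$
Hence, on each $(\delta,\infty)\times S^T$ with $\delta>0$, the rescaled law of $(p(X)/u,X/p(X))$ converges weakly to $\alpha r^{-\alpha-1}dr\otimes\sigma_p$.

Let $m_i$ be the image of $\alpha r^{-\alpha-1}dr\otimes\sigma_{p_i}$ on $(0,\infty)\times S^T$ under $(r,x)\mapsto rx$. Then
$$\mathbb EF(X/u)/V(u)\to\int F\,dm_i\tag{8}$$
whenever $F$ is bounded, continuous and zero on $\{p_i\le\delta\}$ for some $\delta>0$. Also, by (3),
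$$m_i(p_j\ge\varepsilon)=\varepsilon^{-\alpha}\int p_j^\alpha\,d\sigma_{p_i}\le\varepsilon^{-\alpha}\sigma_{p_j}(S^T)<\infty.$$

Define
$$\mu=\sum_i\mathbf 1\{p_1=\dots=p_{i-1}=0\}\,m_i.$$
Let $C=\{\max_{j\le n}p_j\ge\varepsilon\}$. Each $m_i(C)$ is finite, and the terms with $i>n$ give no mass to $C$. Since $\mathcal P$ is defining, $\mu$ is finite outside each neighbourhood of $0$.

Let $F$ be bounded, continuous and zero off $C$. For $0<2\delta<\varepsilon$, choose a continuous $\chi_\delta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. Then
$$F=\sum_{i\le n}F\,\chi_\delta(p_i)\prod_{j<i}\big(1-\chi_\delta(p_j)\big).$$
Applying (8) to each term gives
$$\lim_{u\to\infty}\frac{\mathbb EF(X/u)}{V(u)}=\sum_{i\le n}\int F\,\chi_\delta(p_i)\prod_{j<i}\big(1-\chi_\delta(p_j)\big)\,dm_i.$$
As $\delta\downarrow0$, the right side tends to $\int F\,d\mu$ by dominated convergence. This proves (1). Comparing (1) with (8) for an $i$ with $\sigma_{p_i}\ne0$ shows that $\mu\ne0$.

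**Step 4: (H) is necessary in (b).** Let $X$ be regularly varying with index $\alpha>0$, normalising function $V_1$ and limit $\mu_1$. For every $p\in\mathcal P$,
$$\frac{\mathbb P(p(X)>u)}{V_1(u)}\to\mu_1(p>1),\qquad\frac{\mathbb P(p(X)>u)}{V(u)}\to\sigma_p(S^T).$$
Both limits are finite for every $p$, and each is positive for some $p$. Hence $V/V_1$ has a finite positive limit, and $V\in\mathrm{RV}_{-\alpha}$. Now (4) gives (6), and therefore (3) and (7).

Since $\Gamma\ne\{1\}$, one side of (7) is positive for some ordered pair $p,q$. For that pair, (7) and $\alpha>0$ give (H). ∎

### Theorem 1 contains (K1)

On any star-shaped space put
$$\rho_k(x)=\inf\{r>0:d(x/r,0)\le1/k\},\qquad k\geq1.$$
This function is finite and homogeneous. By continuity and strict monotonicity along rays, for $r>0$,
$$\{\rho_k<r\}=\{x:d(x/r,0)<1/k\},\qquad\{\rho_k>r\}=\{x:d(x/r,0)>1/k\}.$$
So $\rho_k$ is continuous, and the gauges $x\mapsto\rho_k(x_t)$ form a defining family. Let $\mathcal P$ consist of these gauges and their multiples by $2$ and $3$.

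Assume the hypothesis of (K1), with limit measures $\mu^{(m)}$. Take $m$ large enough that $p$ depends only on the coordinates $-m,\dots,m$. Homogeneity gives $\mu^{(m)}(p=1)=0$. The mapping theorem then gives the convergence in (A), with $\sigma_p(S^{\mathbb Z})=\mu^{(m)}(p>1)$.

Since $\mu^{(0)}\neq0$, some $p=\rho_k(x_0)$ has $\sigma_p\ne0$. Under $\sigma_p$ the gauges $2p$ and $3p$ equal $2$ and $3$, so $\Gamma=(0,\infty)$. With $q=2p$, condition (H) reads $0<\sigma_p(S^{\mathbb Z})<2^\alpha\sigma_p(S^{\mathbb Z})$, which holds. Theorem 1 therefore gives (K1).

### Proof of Proposition 5

By homogeneity and the neighbourhood property, $q/p$ is bounded away from $0$ and $\infty$ on $S\setminus\{0\}$. Let $V_p,V_q$ be the tail functions of $p(X),q(X)$.

Consider intervals $I=(a,b)$ that meet the common support and whose endpoints are not atoms of $\lambda_1$ or $\lambda_2$. Put $k(I)=\lambda_1(I)/\lambda_2(I)\in(0,\infty)$. The comparison in Step 1 gives
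$$(k(I)+o(1))\,V_p(u/a)\le V_q(u)\le(k(I)+o(1))\,V_p(u/b).\tag{9}$$
For a second such interval $I'=(a',b')$, it follows that
$$\limsup_{u\to\infty} V_p(ub'/a)/V_p(u)\le k(I')/k(I).$$
The support has more than one point, so we may choose $b'<a$. This shows that Lemma 6 applies to $V_p$.

For arbitrary $I,I'$, using the last bound in both orders gives
$$\phi(\log(b'/a))+\phi(\log(b/a'))\le0.$$
Shrinking the intervals around support points $e^c,e^{c'}$ shows that $c'-c\in K$. By the assumption on the support, $K=\mathbb R$. Hence $V_p\in\mathrm{RV}_{-\alpha}$ with $\alpha\ge0$.

If $\alpha=0$, the bounds on $q/p$ give $V_q\sim V_p$. Then (9) gives $k(I)=1$ for all $I$, so $\lambda_1=\lambda_2$, a contradiction. Thus $\alpha>0$ and (K3) applies. ∎

## 5. Proof of Theorem 2

(a) Take the gauges $p_t(x)=\rho(x_t)$ and $V(u)=\mathbb P(R_0>u)$. By stationarity, (A) holds and $\sigma_{p_t}$ is the law of $(\Theta_{s-t})_{s\in\mathbb Z}$. Apply Theorem 1(b) and (7).

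(b) Suppose $\Gamma(\Theta)=(0,\infty)$. As $\Theta$ comes from a regularly varying series, it satisfies the inequality in (a). By (a) again, it is rigid.

Conversely, suppose $\Gamma(\Theta)\subset e^{\ell\mathbb Z}$. Let $X$ be stationary and regularly varying, with index $\alpha$ and spectral tail process $\Theta$. Put $\omega(0)=1$ and
$$\omega(r)=\exp\Big(\frac{\ell}{4\pi}\sin\frac{2\pi\log r}{\ell}\Big),\qquad\psi(r)=r\omega(r),\qquad X_t'=\omega(R_t)X_t.$$
The derivative of $\log\psi(e^x)$ is at least $1/2$, so $\psi$ is an increasing homeomorphism of $[0,\infty)$. The series $X'$ is stationary, and $R'_0=\rho(X_0')$ satisfies $\{R_0'>\psi(u)\}=\{R_0>u\}$.

We claim that $X'$ has angular limit $\Theta$. On $\{R_0>0\}$ we have $d(X_t'/R_0',X_t/R_0)\le\Delta(X_t/R_0)$, where
$$\Delta(z)=\sup_{r>0}\,d\Big(\frac{\omega(r\rho(z))}{\omega(r)}\,z,\ z\Big).$$
The function $\Delta$ vanishes and is continuous at every $z$ with $\rho(z)\in e^{\ell\mathbb Z}$, because $x\mapsto\log\omega(e^x)$ is $\ell$-periodic and uniformly continuous. The same holds at $z=0$, because $\omega$ is bounded away from $0$ and $\infty$. Almost surely $\Theta_t$ is such a point. So $\Delta(X_t/R_0)\to0$ in probability given $R_0>u$, which proves the claim.

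Let $V'$ be the tail function of $R_0'$ and let $u_n=e^{n\ell}$. Since $\psi(u_nr)=u_n\psi(r)$ and $\psi(1)=1$,
$$\frac{V'(u_n\psi(r))}{V'(u_n)}=\frac{V(u_nr)}{V(u_n)}\to r^{-\alpha}.$$
If $V'\in\mathrm{RV}_{-\beta}$, then $\psi(r)^\beta=r^\alpha$ for all $r$. Taking $r=e^\ell$ gives $\beta=\alpha$, so $\psi(r)\equiv r$, which is false. By (K2), $X'$ is not regularly varying. ∎

## 6. Proof of Theorem 3

Let $Q$ be the law of $\Theta_+$ on $\Omega=\{\theta\in S^{\mathbb Z_+}:\rho(\theta_0)=1\}$. Put $\tau(\theta)=\inf\{t\ge1:\theta_t\ne0\}$. On $\{\tau<\infty\}$ define
$$J(\theta)=\log\rho(\theta_\tau),\qquad U\theta=\big(\theta_{\tau+s}/\rho(\theta_\tau)\big)_{s\ge0}.$$
Apply (2) on the event that $-t$ is the last nonzero index before $0$, and sum over $t\ge1$. For Borel $F\ge0$ this gives
$$\mathbb E[F(\Theta_+,Y);W>0]=\int_{\{\tau<\infty\}}F\big(U\theta,-J(\theta)\big)\,e^{\alpha J(\theta)}\,Q(d\theta).\tag{10}$$
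In particular, $\mathbb EW^\alpha=Q(\tau<\infty)\le1$.

Nonnegative constants are excessive. The class of excessive functions is closed under pointwise minima and, by Fubini's theorem, under convolution with probability densities.

### (L) implies forward rigidity

Let $X$ be stationary with forward angular limit $\Theta_+$. Put $V(u)=\mathbb P(R_0>u)$, and $\xi=(X_s/R_0)_{s\ge0}$ on $\{R_0>0\}$.

**Step 1: compactness.** We have $\mathbb P(0<W<1)>0$, since otherwise every nonincreasing $h\geq0$ would be excessive. By (10), there are $t\ge1$ and $a>1$ with $\mathbb P(\rho(\Theta_t)>a)>0$. By stationarity,
$$V(au)\ge\mathbb P(R_0>u,\ R_t>aR_0).$$
The portmanteau theorem gives $\liminf V(au)/V(u)>0$. Hence each ratio $V(e^xu)/V(u)$ is eventually bounded away from $0$ and $\infty$.

By Helly's theorem, every sequence tending to infinity has a subsequence $(u_n)$ along which
$$V(e^xu_n)/V(u_n)\to g(x)\in(0,\infty)\quad\text{for all }x\in\mathbb R.$$
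The function $g$ is nonincreasing and $g(0)=1$. Let $g_+$ be its right-continuous version. We shall show that $h(x)=e^{\alpha x}g_+(x)$ is excessive.

**Step 2: an inequality from stationarity.** Fix $x\in\mathbb R$, $\delta>0$ and a bounded continuous $f\ge0$ on $\Omega$. The events
$$\{R_{-t}>\delta R_0,\ \ R_{-s}<\delta R_0\text{ for }0<s<t\},\qquad t\ge1,$$
are disjoint. Shifting time by $t$ on the $t$-th event gives
$$\mathbb E[f(\xi);R_0>e^xu_n]\ge\sum_{t\ge1}\mathbb E[f_t(\xi);R_0>0,\ R_t>e^xu_n],\tag{11}$$
where
$$f_t(\theta)=f\big((\theta_{t+s}/\rho(\theta_t))_{s\ge0}\big)\,\mathbf 1\{0<\rho(\theta_t)<1/\delta,\ \rho(\theta_s)<\delta\rho(\theta_t)\text{ for }0<s<t\}.$$
Each $f_t$ is bounded and lower semicontinuous.

Fix $t$ and $\varepsilon>0$. Choose a grid $c_j=c_0+j\varepsilon$, $j\in\mathbb Z$, avoiding the atoms of $\log\rho(\Theta_t)$. Let $O_j=\{\theta:c_j<\log\rho(\theta_t)<c_{j+1}\}$.

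If $\xi\in O_j$ and $R_0>e^{x-c_j}u_n$, then $R_t>e^xu_n$. By Fatou's lemma and the portmanteau theorem, the $t$-th term of (11), divided by $V(u_n)$, has limit inferior at least
$$\sum_jg(x-c_j)\int_{O_j}f_t\,dQ\ \ge\ \int_{\{\theta_t\neq0\}} f_t(\theta)\,g\big(x-\log\rho(\theta_t)+\varepsilon\big)\,Q(d\theta).$$

Let $\varepsilon\downarrow0$ and keep only the part of the integral where $\tau=t$. There $f_t(\theta)=f(U\theta)\mathbf 1\{J(\theta)<-\log\delta\}$. Sum over $t$ using Fatou's lemma, and then let $\delta\downarrow0$. From (11) and (10) we obtain
$$g(x)\,\mathbb Ef(\Theta_+)\ge\int_{\{\tau<\infty\}}f(U\theta)\,g_+(x-J(\theta))\,Q(d\theta)=\mathbb E\big[f(\Theta_+)\,e^{\alpha Y}g_+(x+Y);W>0\big].$$
Apply this at points decreasing to $x$. By monotone convergence, it remains true with $g_+(x)$ on the left. Since $f$ was arbitrary, $h$ is excessive.

**Step 3: conclusion.** For $C>0$, convolve $\min(h,C)$ with any continuous, compactly supported probability density. The result is bounded, continuous and excessive, so it is constant by (L).

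Thus $\min(h,C)$ is almost everywhere constant for every $C$. By right-continuity, $h$ is constant. So $g_+$ is continuous, $g=g_+$, and $g(x)=e^{-\alpha x}$.

All subsequential limits agree, so $V\in\mathrm{RV}_{-\alpha}$. By (K2), $X$ is regularly varying with index $\alpha$ and spectral tail process $\Theta$.

### Forward rigidity implies (L)

Let $h$ be continuous, excessive and nonconstant, with $0\le h\le1$. We construct a stationary series with forward angular limit $\Theta_+$ that is not regularly varying.

The series is driven by a Markov chain whose state consists of a level and a planned future. At high levels the chain follows its plan with probability close to one.

**Step 1: the level density.** Let $\kappa_\theta$ be the restriction to $\mathbb R$ of a regular conditional law of $Y$ given $\Theta_+=\theta$. It has mass at most $1$. By continuity of $h$, for $Q$-almost every $\theta$,
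$$\int h(x+y)\,\kappa_\theta(dy)\le h(x)\quad\text{for all }x.$$
Set $\kappa_\theta=0$ on the exceptional set, so that this holds for every $\theta$. Define
$$w_n(x)=\Big(1-\frac{|x-4^n|}{n}\Big)_+,\qquad H(x)=\mathbf 1\{x>0\}\Big(1+\sum_{n\ge1}w_n(x)\,h(x-4^n)\Big),$$
and put $\widetilde H(x,\theta)=\int H(x+y)\,\kappa_\theta(dy)$. The $w_n$ have disjoint supports, so $1\le H\le2$ on $(0,\infty)$. We claim that
$$\limsup_{x\to\infty}\big(\widetilde H(x,\theta)-H(x)\big)\le0\quad\text{for every }\theta.\tag{12}$$

Fix $M>0$. For large $x$, the interval $[x-M,x+M]$ meets the support of at most one $w_n$. If it meets that of $w_n$, then for $|y|\le M$,
$$H(x+y)\le1+w_n(x)\,h(x+y-4^n)+M/n.$$
Therefore
$$\widetilde H(x,\theta)\le H(x)+M/n+2\kappa_\theta(|y|>M).$$
If the interval meets no support, the same bound holds without $M/n$. Letting $x\to\infty$ and then $M\to\infty$ proves (12).

**Step 2: a stationary Markov chain.** On $(0,\infty)\times\Omega$ consider the probability measure
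$$\pi(dx,d\theta)=c\,H(x)e^{-\alpha x}dx\,Q(d\theta),$$
where $c$ is the normalising constant. On $\{\tau<\infty\}$ put $\Phi(x,\theta)=(x+J(\theta),U\theta)$.

Substitute $x'=x+J(\theta)$ and use (10). This shows that the image under $\Phi$ of $\pi$ restricted to $\{\tau<\infty\}$ is
$$c\,\widetilde H(x,\theta)e^{-\alpha x}dx\,Q(d\theta)\quad\text{on }\mathbb R\times\Omega.$$

Define an acceptance probability $a=H/\max(H,\widetilde H)$ for $x>0$, and $a=0$ for $x\le0$. Then $a\widetilde H=\min(H,\widetilde H)$. Put
$$\pi_0=c\min(H,\widetilde H)\,e^{-\alpha x}dx\,dQ\le\pi.$$

The chain moves from $z=(x,\theta)$ as follows.

- If $\tau(\theta)<\infty$, it moves to $\Phi(z)$ with probability $a(\Phi(z))$.
- In all other cases it draws a new state from $\pi-\pi_0$, normalised to a probability (from $\pi$, if $\pi_0=\pi$).

Starting from $\pi$, moves of the first kind produce exactly the measure $\pi_0$. Moves of the second kind produce $\pi-\pi_0$. So $\pi$ is invariant. Let $(\zeta_j,\vartheta^j)_{j\in\mathbb Z}$ be the stationary chain with marginal $\pi$.

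**Step 3: the series.** To the $j$-th state associate a word of length
$$L_j=\min\big(\tau(\vartheta^j),\lceil\zeta_j\rceil\big),$$
consisting of the letter $e^{\zeta_j}\vartheta^j_0\in S\setminus\{0\}$ followed by $L_j-1$ zeros. Concatenate the words, with word $0$ starting at time $0$, to obtain $X^\circ\in S^{\mathbb Z}$.

We have $\mathbb EL_0\le\mathbb E\lceil\zeta_0\rceil<\infty$. Define the law of $X$ by the usual Palm inversion formula
$$\mathbb EF(X)=\frac1{\mathbb EL_0}\,\mathbb E\sum_{i=0}^{L_0-1}F\big((X^\circ_{t+i})_{t\in\mathbb Z}\big).$$
Since $(X^\circ_{t+L_0})_t$ has the same law as $X^\circ$, the series $X$ is stationary. Only the first letter of a word is nonzero, so $\mathcal L(X\mid X_0\ne0)=\mathcal L(X^\circ)$.

**Step 4: its forward angular limit.** Fix $m\geq0$ and $\theta\in\Omega$. Let $0=t_0<\dots<t_k\le m$ be the indices of the nonzero entries among $\theta_0,\dots,\theta_m$. For $j\le k$,
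$$\Phi^j(x,\theta)=\big(x+\log\rho(\theta_{t_j}),\,U^j\theta\big).$$
Started at $(x,\theta)$, the chain follows these iterates with probability at least $\prod_{j=1}^ka(\Phi^j(x,\theta))$. By (12) and $H\ge1$, this product tends to $1$ as $x\to\infty$.

Suppose the chain follows the iterates and all their levels exceed $m$. Then $L_j=t_{j+1}-t_j$ for $j<k$, and $L_k>m-t_k$. Hence $X^\circ_t=e^x\theta_t$ for $0\le t\le m$.

Under $\pi$, the variable $\vartheta^0$ has law $Q$ and is independent of $\zeta_0$. Dominated convergence therefore gives
$$\mathbb P\big(X_t^\circ/\rho(X_0^\circ)=\vartheta^0_t\text{ for }0\le t\le m\ \big|\ \zeta_0>\log u\big)\to1.$$
So $X$ has forward angular limit $\Theta_+$.

**Step 5: its tail.** For $x\ge0$ and some $c'>0$,
$$V(e^x):=\mathbb P(R_0>e^x)=c'\int_x^\infty H(y)e^{-\alpha y}dy.$$
Since $H(4^n+y)\to1+h(y)$ boundedly, for every real $x$,
$$e^{\alpha4^n}V(e^{4^n+x})\to c'\int_x^\infty(1+h(y))e^{-\alpha y}dy.$$
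If $V\in\mathrm{RV}_{-\beta}$, the right side is proportional to $e^{-\beta x}$. Differentiating shows that $1+h(x)$ is proportional to $e^{(\alpha-\beta)x}$. This is impossible for a bounded nonconstant $h$. By (K2), $X$ is not regularly varying. ∎

## 7. Proof of Corollary 4

Let $\mathcal K$ be the set of probability measures $\kappa$ on $\mathbb R$ such that $\int h(x+y)\,\kappa(dy)\le h(x)$ for all $x$ and all bounded continuous excessive $h$. This set is convex. It contains $\mathcal L(Y\mid B)$ for every $B\in\sigma(\Theta_+)$ of positive probability, and in particular $\kappa_0=\mathcal L(Y)$.

**Claim.** *If $\mathcal K$ contains a law $\kappa\ne\delta_0$ with mean zero, then (L) holds.*

Let $(\eta_n)$ be the random walk with step law $\kappa$, and let $c\ne0$ lie in the support of $\kappa$. By the Chung–Fuchs theorem [CF], the walk almost surely visits every neighbourhood of $0$ and of $c$ infinitely often.

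For bounded continuous excessive $h$, the bounded supermartingale $h(x+\eta_n)$ converges almost surely. Hence $h(x+c)=h(x)$ for all $x$. So $h$ is periodic and attains its minimum. The closed set $M$ of minimisers satisfies $M+\operatorname{supp}\kappa_0\subset M$.

In the circle $\mathbb R/c\mathbb Z$, the closed semigroup generated by $\operatorname{supp}\kappa_0$ is a subgroup. It is the whole circle because $Y$ is non-arithmetic. Thus $M=\mathbb R$, which proves the claim.

(a) Since $\mathbb Ee^{\alpha Y}\le1$ and $Y$ is nonconstant, Jensen's inequality gives $\mathbb EY<0$. For $B=\{\mathbb E[Y\mid\Theta_+]>0\}$, the law $\mathcal L(Y\mid B)$ has positive mean. A mixture of this law and $\kappa_0$ has mean zero, and the claim applies.

(b) If such a $\beta$ exists, then $\min(e^{\beta x},1)$ is excessive, so (L) fails. This direction does not use boundedness of $Y$.

Suppose no such $\beta$ exists. For $n>1/\alpha$, the event $\{\mathbb E[e^{Y/n}\mid\Theta_+]>1\}$ has positive probability, while $\mathbb Ee^{Y/n}<1$. Mixing gives $\kappa_n\in\mathcal K$ with $\kappa_n\ne\delta_0$ and $\int e^{y/n}\kappa_n(dy)=1$.

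All $\kappa_n$ are supported in one compact interval. Let $d_n$ and $v_n>0$ be their first and second moments. Taylor's formula gives $d_n/v_n=O(1/n)$. Along a subsequence, $y^2\kappa_n(dy)/v_n$ converges weakly to a compactly supported probability measure $\nu$.

Let $h$ be excessive, bounded and smooth, with bounded derivatives. Divide $\int(h(x+y)-h(x))\,\kappa_n(dy)\le0$ by $v_n$ and pass to the limit. This gives
$$\mathcal Ah(x):=\int\frac{h(x+y)-h(x)-yh'(x)}{y^2}\,\nu(dy)\le0,$$
where the integrand equals $h''(x)/2$ at $y=0$.

The operator $\mathcal A$ is the generator of a Lévy process $Z$ with $\mathbb EZ_1=0$ and $\mathbb EZ_1^2=1$. Dynkin's formula gives $\mathbb Eh(x+Z_1)\le h(x)$. By mollification, this holds for all bounded continuous excessive $h$. So $\mathcal L(Z_1)\in\mathcal K$, and the claim applies.

(c) The process $\Theta$ is the spectral tail process, of index $1$ on $S=[0,\infty)$, of the stationary Brown–Resnick process [KSH, DHS]. Here $Y=G_{-1}-\gamma(1)/2$ is a nondegenerate Gaussian variable. The $\sigma$-field $\sigma(\Theta_+)$ is generated by the increments $G_t-G_{t-1}$, $t\ge1$.

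If $\gamma(t)\equiv\gamma(1)|t|$, the increments are independent. Then $\mathbb E[W\mid\Theta_+]=1$, so $\min(e^x,1)$ is excessive and (L) fails.

Otherwise, by stationarity of the increments, $G_0-G_{-1}$ is correlated with some later increment. Then $\mathbb E[Y\mid\Theta_+]$ is a nondegenerate Gaussian variable, and (a) applies. ∎
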